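\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spann}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
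\numberwithin{equation}{section}

\begin{document}

\title[Strictly convex Asplund spaces without MLUR norms]{Strictly convex Asplund spaces without midpoint locally uniformly rotund renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B03, 46B20, 46B26, 54G12}

\begin{abstract}
In this paper we answer in the negative a problem of Haydon, who asked whether a strictly convex space $C_0(L)$ with $L$ scattered, or more generally a strictly convex Asplund space, must admit a midpoint locally uniformly rotund (MLUR) renorming. We construct in ZFC two scattered locally compact spaces $L_1$ and $L_2$ such that $C_0(L_1)$ has a strictly convex renorming but no weakly MLUR renorming, and $C_0(L_2)$ has a weakly MLUR renorming but no MLUR renorming. In particular, the theorem that weakly locally uniformly rotund spaces have locally uniformly rotund renormings has no midpoint analogue. We further give an explicit Asplund space with no MLUR renorming whose unit vectors are extreme points of the unit ball of every dual of even order.
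\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring question in renorming theory is whether a strictly convex norm can be replaced by an equivalent norm whose unit vectors are extreme in a more robust sense. Given a Banach space $X$ and a point $x$ of its unit sphere, recall that:
\begin{itemize}
\item $x$ is an \textit{extreme point} of $B_X$ if $\norm{x\pm h}=1$ implies $h=0$;
\item $x$ is a \textit{preserved extreme point} if it is extreme in $B_{X^{**}}$ or, equivalently, if $\norm{x\pm h_n}\to1$ implies that $h_n\to0$ weakly;
\item $x$ is a \textit{strongly extreme point} if $\norm{x\pm h_n}\to1$ implies $\norm{h_n}\to0$.
\end{itemize}
The norm is called \textit{strictly convex}, \textit{weakly midpoint locally uniformly rotund} (wMLUR) or \textit{midpoint locally uniformly rotund} (MLUR) when every unit vector satisfies the first, the second or the third condition, respectively. All three properties follow from local uniform rotundity (LUR), so all three can be obtained by renorming when $X$ is separable. A general criterion for MLUR renormability can be found in \cite{motv01}.

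The classical obstruction is $\ell_\infty$, which has a strictly convex renorming but no wMLUR renorming \cite{ab88,hms97}. The argument relies on countable completeness of the underlying Boolean algebra. It has recently been adapted in \cite{msz26} to give consistent examples of Grothendieck spaces $C(K)$ of density $\omega_1<\cc$ without wMLUR renormings. None of these spaces is Asplund. For Asplund spaces the evidence pointed the other way: Haydon proved that, for every tree $\Upsilon$, the space $C_0(\Upsilon)$ has an MLUR renorming as soon as it has a strictly convex one, although it may fail to have an LUR renorming \cite{haydon99}. This led him to the following problem, which he also recorded as open for general Asplund spaces.

\begin{question}[{\cite[Problem 11.4]{haydon99}}]\label{q:haydon}
Let $L$ be a scattered locally compact space such that $C_0(L)$ has an equivalent strictly convex norm. Does $C_0(L)$ have an equivalent MLUR norm?
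\end{question}

As far as we know, both versions have remained open. A second question is suggested by the theorem of Molt\'o, Orihuela, Troyanski and Valdivia \cite{motv99} that every weakly LUR space has an LUR renorming: does every wMLUR space have an MLUR renorming? We are not aware of any earlier counterexample to this, Asplund or not.

We will show that the answer to both questions is negative. The paper is organised as follows. Section~\ref{section:notation} fixes the notation and contains two standard lemmas. In Section~\ref{section:first} we consider locally compact spaces $L$ with a continuous map $\pi$ into a separable metric space. If $\pi$ is injective then $C_0(L)$ has an MLUR renorming (Proposition~\ref{prop:injective}), and if $\pi$ is locally injective with fibres of bounded size then $C_0(L)$ has a wMLUR renorming (Proposition~\ref{prop:locinjective}).

In Section~\ref{section:scattered} we solve Question~\ref{q:haydon} by showing that these two results are sharp, already for fibres with at most two points. We construct separable scattered locally compact spaces $L_1$ and $L_2$ such that $C_0(L_1)$ has a strictly convex renorming and no wMLUR renorming (Theorem~\ref{theo:L1}), whereas $C_0(L_2)$ has a wMLUR renorming and no MLUR renorming (Theorem~\ref{theo:L2}). Thus the three properties define three different isomorphic classes of Asplund $C(K)$ spaces. In both cases the offending points are dense in the sphere of every equivalent norm.

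Strongly extreme points remain extreme in all duals of even order, and the obstruction in $C_0(L_2)$ is already visible in the fourth dual. In Section~\ref{section:duals} we show that, in general, it need not be visible in any of them. Theorem~\ref{theo:duals} provides an explicit Asplund space, without MLUR renormings, whose unit vectors are extreme in every dual of even order. Section~\ref{section:remarks} is devoted to some further properties of the examples and to open questions.

\section{Notation and preliminary results}\label{section:notation}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $X^{(k)}$ for its $k$-th dual. We regard $X\subseteq X^{**}\subseteq X^{(4)}\subseteq\cdots$ by means of the canonical embeddings, and $Q^{(k)}$ is the $k$-th adjoint of an operator $Q$. A condition involving $\pm$ is required for both signs. We put $\N=\{1,2,\dots\}$, and $\cc$ is the cardinality of the continuum.

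\subsection{Extremal structure and rotundity}

Since $\norm{x+h}+\norm{x-h}\geq2\norm{x}$, the conditions $\norm{x\pm h_n}\to\norm{x}$ and $\limsup_n\norm{x\pm h_n}\leq\norm{x}$ are equivalent, and they force $(h_n)$ to be bounded. The next lemma is the usual convexity argument (see \cite[Fact II.2.3]{dgz}).

\begin{lemma}\label{lemma:convexity}
Suppose that $\norm{\cdot}^2=\sum_{i\in I}\varphi_i^2$, where the $\varphi_i$ are non-negative convex functions on $X$. If $\norm{x\pm h_n}\to\norm{x}$, then $\varphi_i(x\pm h_n)\to\varphi_i(x)$ for every $i\in I$.
\end{lemma}

\begin{proof}
Put $a=\varphi_i(x+h_n)$, $b=\varphi_i(x-h_n)$ and $c=\varphi_i(x)$. Then $a+b\geq2c$, so both terms on the right of
\[
a^2+b^2-2c^2=\tfrac12(a-b)^2+\tfrac12\big((a+b)^2-4c^2\big)
\]
are non-negative. The sum over $i$ of the left-hand sides tends to $0$ as $n\to\infty$. Hence $a-b\to0$ and $a+b\to2c$ for each $i$.
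\end{proof}

Estimates will be transferred to higher duals in the following way.

\begin{lemma}\label{lemma:duals}
Let $x\in S_X$, let $Q\colon X\to Y$ be a bounded operator and let $c\geq0$. Assume that $\limsup_n\norm{Qh_n}\leq c$ whenever $\norm{x\pm h_n}\to1$. If $m\in\N$ and $H\in X^{(2m)}$ satisfies $\norm{x\pm H}\leq1$, then $\Vert Q^{(2m)}H\Vert\leq c$.
\end{lemma}

\begin{proof}
Given $c'>c$, there is $\delta>0$ such that, for $h\in X$,
\begin{equation}\label{eq:lens}
\norm{x\pm h}<1+\delta\quad\Longrightarrow\quad\norm{Qh}\leq c'.
\end{equation}
Let $H\in X^{**}$ with $\norm{x\pm H}<1+\delta$, and let $y^*\in B_{Y^*}$. The principle of local reflexivity, applied to $\spann\{x,H\}$ and to the functional $Q^*y^*$, gives $h\in X$ with $\norm{x\pm h}<1+\delta$ and $y^*(Qh)=(Q^{**}H)(y^*)$. It follows that $\norm{Q^{**}H}\leq c'$. Thus \eqref{eq:lens} holds for $Q^{**}$ with the same $\delta$, and by induction it holds for every $Q^{(2m)}$.
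\end{proof}

Taking $Q\in X^*$ and $c=0$ gives one half of the sequential description of preserved extreme points quoted in the introduction; the other half follows from weak$^*$ compactness. Taking for $Q$ the identity, we recover the fact that strongly extreme points are extreme in all even duals (see \cite{hu93}). Preserved extreme points, in contrast, need not be extreme in the fourth dual \cite{dr03}.

\subsection{Scattered spaces and Asplund spaces}

Locally compact spaces are assumed to be Hausdorff. A topological space is \textit{scattered} if each non-empty subset has a relatively isolated point. Countable compact spaces are scattered, and hence so is any space in which every point has a countable compact neighbourhood.

A Banach space is \textit{Asplund} if all its separable subspaces have separable dual. For $L$ locally compact, $C_0(L)$ is the space of continuous functions vanishing at infinity, with the supremum norm $\norm{\cdot}_\infty$. It is Asplund exactly when $L$ is scattered, and in that case $C_0(L)^*=\ell_1(L)$ and $C_0(L)^{**}=\ell_\infty(L)$ (see \cite{dgz}). The characteristic function $\chi_A$ belongs to $C_0(L)$ whenever $A\subseteq L$ is compact and open.

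\section{First results}\label{section:first}

This section contains two sufficient conditions for renorming $C_0(L)$. The norms are variants of the MLUR norm on $C[0,1]$ obtained by summing the squares of the suprema over a countable base; see \cite[Section 2]{ahntt16} and the reference given there. The first result is not needed for the counterexamples, but it shows what they have to avoid.

\begin{proposition}\label{prop:injective}
Let $L$ be a locally compact space which admits a continuous injection $\pi$ into a separable metric space $M$. Then $C_0(L)$ has an equivalent MLUR norm.
\end{proposition}

\begin{proof}
Let $(E_j)_{j\in\N}$ list the algebra of sets generated by a countable base of $M$. The functions $\sigma_j(f)=\sup\big(\{0\}\cup f(\pi^{-1}(E_j))\big)$ are non-negative and sublinear, so
\[
\norm{f}^2=\norm{f}_\infty^2+\sum_{j=1}^\infty2^{-j}\big(\sigma_j(f)^2+\sigma_j(-f)^2\big)
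\]
defines an equivalent norm. Assume that $\norm{f\pm h_n}\to\norm{f}$, let $\eps>0$ and consider the compact set $C=\{|f|\geq\eps\}$. For $p\in C$, the point $\pi(p)$ has a basic neighbourhood which misses the compact set $\pi(\{q\in C:|f(q)-f(p)|\geq\eps\})$. Finitely many of these neighbourhoods cover $\pi(C)$. Adding the complement of their union, we obtain a finite cover $(E_j)_{j\in J}$ of $M$ and numbers $a_j\leq0\leq b_j$ such that each value of $f$ on $\pi^{-1}(E_j)$ is within $\eps$ of $a_j$ or of $b_j$.

In particular $\sigma_j(f)\leq b_j+\eps$ and $\sigma_j(-f)\leq-a_j+\eps$. By Lemma~\ref{lemma:convexity}, for $n$ large enough and all $j\in J$ we have
\[
a_j-2\eps\leq f-|h_n|\leq f+|h_n|\leq b_j+2\eps\quad\text{on }\pi^{-1}(E_j).
\]
Therefore $\norm{h_n}_\infty\leq3\eps$ for those $n$.
\end{proof}

A map is \textit{locally injective} if it is injective on some neighbourhood of each point. Under this weaker assumption we still obtain pointwise convergence.

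\begin{proposition}\label{prop:locinjective}
Let $L$ be a locally compact space, $M$ a separable metric space and $\pi\colon L\to M$ a continuous, locally injective map whose fibres have at most $r$ points, for some $r\in\N$. Then $C_0(L)$ has an equivalent wMLUR lattice norm.
\end{proposition}

\begin{proof}
Let $(O_j)_{j\in\N}$ be a base of non-empty open subsets of $M$. For $z\in M$ and $j\in\N$ consider the seminorms
\[
\rho_z(f)=\Big(\sum_{p\in\pi^{-1}(z)}f(p)^2\Big)^{1/2},\qquad q_j(f)=\sup_{z\in O_j}\rho_z(f).
\]
They are bounded by $\sqrt r\norm{f}_\infty$, so $\norm{f}^2=\norm{f}_\infty^2+\sum_j2^{-j}q_j(f)^2$ defines an equivalent lattice norm.

Fix $f\in C_0(L)$, $z\in M$ and $\eps>0$. For each $p\in\pi^{-1}(z)$ choose an open neighbourhood $G_p$ of $p$ on which $\pi$ is injective and $f^2<f(p)^2+\eps$. The set $C=\{f^2\geq\eps\}\setminus\bigcup_pG_p$ is compact and $z\notin\pi(C)$, so there is $j$ with $z\in O_j$ and $O_j\cap\pi(C)=\emptyset$. A fibre over a point of $O_j$ meets each $G_p$ at most once, and $f^2<\eps$ at its remaining points. Consequently
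\[
q_j(f)^2\leq\rho_z(f)^2+2r\eps.
\]

Suppose now that $\norm{f\pm h_n}\to\norm{f}$. By the parallelogram law for $\rho_z$ and Lemma~\ref{lemma:convexity},
\[
\rho_z(f)^2+\rho_z(h_n)^2\leq\tfrac12\big(q_j(f+h_n)^2+q_j(f-h_n)^2\big)\longrightarrow q_j(f)^2.
\]
Hence $\limsup_n\rho_z(h_n)^2\leq2r\eps$. As $z$ and $\eps$ are arbitrary, the bounded sequence $(h_n)$ tends to $0$ pointwise on $L$. It is then weakly null, by the Riesz representation theorem and dominated convergence.
\end{proof}

\section{A solution to Haydon's problem}\label{section:scattered}

The goal of this section is to establish the two theorems below. Either of them answers Question~\ref{q:haydon}.

\begin{theorem}\label{theo:L1}
There is a separable scattered locally compact space $L_1$ such that:
\begin{enumerate}
\item $C_0(L_1)$ has an equivalent strictly convex lattice norm.
\item For every equivalent norm on $C_0(L_1)$, the unit vectors which are not preserved extreme points are dense in the unit sphere.
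\end{enumerate}
In particular, $C_0(L_1)$ has no equivalent wMLUR norm.
\end{theorem}

\begin{theorem}\label{theo:L2}
There is a separable scattered locally compact space $L_2$ such that:
\begin{enumerate}
\item $C_0(L_2)$ has an equivalent wMLUR lattice norm.
\item For every equivalent norm $\norm{\cdot}$ on $C_0(L_2)$ and every $0<\eps<1$ there are a unit vector $x$ and a sequence $(y_n)$ with $\norm{x\pm y_n}\to1$ and $\norm{y_n}\geq1-\eps$ for all $n$.
\item For every equivalent norm on $C_0(L_2)$, the unit vectors which are not extreme in the unit ball of the fourth dual are dense in the unit sphere.
\end{enumerate}
In particular, $C_0(L_2)$ has no equivalent MLUR norm.
\end{theorem}

Both spaces come from a single construction. Arguments against renormings of $\ell_\infty$ add up a sequence of disjointly supported functions, each of which almost maximises the norm (cf. \cite{day55,partington80,ab88,hms97}). In $C_0(L)$ such a sum does not usually exist. We will carry out the maximisation along a dyadic tree, and we will build $L$ so that the sum exists along at least one branch.

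\subsection{Construction of the spaces}

Let $\Delta$ be the Cantor set with its usual metric, let $\Omega=\Delta\times\{1,2\}$, regarded as a set without topology, and let $\pi\colon\Omega\to\Delta$ be the first projection. Fix a countable dense subset $D_0$ of $\Delta$ and put $D=D_0\times\{1\}$. We consider the families
\[
\cA_1=\{A\subseteq\Omega:A\text{ is countable}\},\qquad
\cA_2=\{A\in\cA_1:\pi|_A\text{ is injective}\}.
\]
In what follows $\cA$ denotes either of them. Note that $\cA$ contains the empty set and the singletons, and that a countable union of members of $\cA$ with pairwise disjoint images under $\pi$ belongs to $\cA$.

Let $2^{<\N}$ be the set of finite sequences of zeros and ones. We write $|s|$ for the length of $s$, $s0$ and $s1$ for its immediate extensions, and $b|n$ for the initial segment of length $n$ of $b\in2^\N$.

\begin{definition}
An \textit{$\cA$-scheme} is a family $(U_s,A_s^1,A_s^2)_{s\in2^{<\N}}$ such that, for every $s$:
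\begin{itemize}
\item[a)] $U_s$ is a non-empty clopen subset of $\Delta$, and $U_{s0}$, $U_{s1}$ are disjoint subsets of $U_s$ of diameter at most $2^{-|s|}$;
\item[b)] $A_s^1$ and $A_s^2$ are disjoint non-empty members of $\cA$, and
\[
\pi(A_s^1\cup A_s^2)\subseteq U_s\setminus(U_{s0}\cup U_{s1}).
\]
\end{itemize}
\end{definition}

Given a scheme and $b\in2^\N$, let $z_b$ be the only point of $\bigcap_nU_{b|n}$. The map $b\mapsto z_b$ is injective. Put
\[
W_n^i(b)=\{(z_b,i)\}\cup\bigcup_{k\geq n}A_{b|k}^i\qquad(n\geq0,\ i=1,2).
\]
The sets $\pi(A_{b|k}^1\cup A_{b|k}^2)$, $k\geq0$, are pairwise disjoint and do not contain $z_b$. Therefore $W_n^1(b)$ and $W_n^2(b)$ are disjoint members of $\cA$ contained in $\pi^{-1}(U_{b|n})$.

The next proposition is proved by the method of locally compact refinements of Juh\'asz, Kunen and Rudin \cite{jkr76}, in the ZFC form due to van Douwen \cite{vd92}, except that new points are added in pairs. Related duplicates were used in \cite[Example 4.10]{ost12} and \cite{smith11} to study strictly convex dual norms.

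\begin{proposition}\label{prop:space}
There are a set $L$ with $D\subseteq L\subseteq\Omega$ and a scattered locally compact topology on $L$ such that:
\begin{enumerate}
\item $\pi|_L$ is continuous, and every point of $L$ has a compact open neighbourhood which belongs to $\cA$.
\item The points of $D$ are isolated, and $D$ is dense in $L$.
\item For every $\cA$-scheme whose sets $A_s^i$ are all compact open subsets of $L$, there is $b\in2^\N$ such that all the sets $W_n^i(b)$ are compact open subsets of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $\cc^{\aleph_0}=\cc$ schemes. List them as $(\mathfrak s_\alpha)_{\alpha<\cc}$ in such a way that each one appears $\cc$ times. We define by recursion Hausdorff spaces $L^\alpha\subseteq\Omega$, $\alpha\leq\cc$, which satisfy (1) and (2), have cardinality at most $\max\{|\alpha|,\aleph_0\}$, and are such that $L^\beta$ is an open subspace of $L^\alpha$ whenever $\beta<\alpha$.

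Let $L^0=D$ with the discrete topology. If $\alpha$ is a limit ordinal, let $L^\alpha=\bigcup_{\beta<\alpha}L^\beta$, where a set is open if its trace on each $L^\beta$ is open. The required properties are inherited from the spaces $L^\beta$.

Suppose that $L^\alpha$ has been defined, where $\alpha<\cc$. If some set $A_s^i$ of the scheme $\mathfrak s_\alpha$ is not a compact open subset of $L^\alpha$, put $L^{\alpha+1}=L^\alpha$. Otherwise we use that $|L^\alpha|<\cc$ to choose $b\in2^\N$ with $z_b\notin\pi(L^\alpha)$, and we put
\[
L^{\alpha+1}=L^\alpha\cup\{(z_b,1),(z_b,2)\}.
\]
We declare $G\subseteq L^{\alpha+1}$ open if $G\cap L^\alpha$ is open in $L^\alpha$ and, for each $i$ with $(z_b,i)\in G$, the set $G$ contains some $W_n^i(b)$. This is a topology in which $L^\alpha$ is an open subspace and the sets $W_n^i(b)$ are open. These sets are also compact, because any neighbourhood of $(z_b,i)$ contains all but finitely many of the compact sets $A_{b|k}^i$. The map $\pi$ is continuous at the new points, since $\pi(W_n^i(b))\subseteq U_{b|n}$. A new point is separated from any old one by $\pi$, and the two new points have the disjoint neighbourhoods $W_0^1(b)$ and $W_0^2(b)$. So $L^{\alpha+1}$ is Hausdorff. Finally, each $A_{b|n}^i$ is a non-empty open subset of $L^\alpha$, so it meets $D$, and $D$ is still dense.

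Let $L=L^\cc$. It satisfies (1) and (2), and (1) shows that it is locally compact and scattered. Consider a scheme as in (3). The union of its sets $A_s^i$ is countable and $\cc$ has uncountable cofinality, so this union lies in $L^\beta$ for some $\beta<\cc$. The scheme equals $\mathfrak s_\alpha$ for some $\alpha\geq\beta$, and the sets $A_s^i$ are compact and open in $L^\alpha$. The branch $b$ chosen at that step is as required.
\end{proof}

We denote by $L_1$ and $L_2$ the spaces obtained from $\cA_1$ and $\cA_2$, respectively.

\subsection{Equivalent norms}

Let $L$ be as in Proposition~\ref{prop:space}; from now on $\pi$ is restricted to $L$. For $a=(a_1,a_2)\in\R^2$ and a non-empty clopen set $U\subseteq\Delta$, let $\cG_a(U)$ be the set of all functions
\[
a_1\chi_{B^1}+a_2\chi_{B^2},
\]
where $B^1,B^2\in\cA$ are disjoint compact open subsets of $\pi^{-1}(U)$, possibly empty. This is a bounded subset of $C_0(L)$ containing $0$. All the negative statements in our two theorems will be deduced from the following one.

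\begin{proposition}\label{prop:flat}
Let $\norm{\cdot}$ be an equivalent norm on $C_0(L)$. Let $f_*\in C_0(L)$, $a\in\R^2$, and let $U\subseteq\Delta$ be clopen and non-empty. Then there are an $\cA$-scheme with $U_\emptyset=U$ and $b\in2^\N$ such that the sets $W_n^i=W_n^i(b)$ are compact and open in $L$, and the functions
\[
w_n=a_1\chi_{W_n^1}+a_2\chi_{W_n^2},\qquad f=f_*+w_0
\]
satisfy
\begin{equation}\label{eq:flat}
\norm{f-w_n+g}\leq\norm{f}+2^{-n}\quad\text{for all }n\geq0\text{ and }g\in\cG_a(U_{b|n}).
\end{equation}
\end{proposition}

\begin{proof}
We define the scheme by recursion on $|s|$, together with functions $f_s\in C_0(L)$. Start with $U_\emptyset=U$ and $f_\emptyset=f_*$. Given $U_s$ and $f_s$, put
\[
\theta_s=\sup\{\norm{f_s+g}:g\in\cG_a(U_s)\}.
\]
Choose $g_s=a_1\chi_{B^1}+a_2\chi_{B^2}$ as in the definition of $\cG_a(U_s)$, and a measure $\mu_s$ on $L$ in the dual unit ball of $\norm{\cdot}$, such that
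\begin{equation}\label{eq:max}
\mu_s(f_s+g_s)>\theta_s-2^{-|s|-1}.
\end{equation}
The set $\pi(B^1\cup B^2)$ is compact and countable. Its complement in $U_s$ is thus open and non-empty, and it contains infinitely many pairwise disjoint non-empty clopen sets of diameter at most $2^{-|s|}$. As $|\mu_s|$ is a finite measure, we can select four of them, say $V_s^1$, $V_s^2$, $U_{s0}$ and $U_{s1}$, whose union $O_s$ satisfies
\begin{equation}\label{eq:small}
\max\{|a_1|,|a_2|\}\cdot|\mu_s|(\pi^{-1}(O_s))<2^{-|s|-1}.
\end{equation}
Pick $d_s^i\in D\cap\pi^{-1}(V_s^i)$ for $i=1,2$, and set
\[
A_s^i=B^i\cup\{d_s^i\},\qquad f_{s0}=f_{s1}=f_s+a_1\chi_{A_s^1}+a_2\chi_{A_s^2}.
\]

This produces an $\cA$-scheme whose sets $A_s^i$ are compact and open in $L$. Let $b$ be given by Proposition~\ref{prop:space}(3). Fix $n\geq0$ and write $s=b|n$. By construction $f_s=f_*+w_0-w_n=f-w_n$, and
\[
f-(f_s+g_s)=w_n-g_s=a_1\chi_{\{d_s^1\}}+a_2\chi_{\{d_s^2\}}+w_{n+1}.
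\]
This function vanishes outside $\pi^{-1}(O_s)$ and is bounded by $\max\{|a_1|,|a_2|\}$. From \eqref{eq:max} and \eqref{eq:small} we get $\norm{f}\geq\mu_s(f)>\theta_s-2^{-n}$, which implies \eqref{eq:flat}.
\end{proof}

It only remains to choose $a$ suitably in each case.

\begin{proof}[Proof of Theorem~\ref{theo:L1}]
(1) Enumerate $D=\{p_j:j\in\N\}$. Since $D$ is dense in $L_1$, the formula $\norm{f}^2=\norm{f}_\infty^2+\sum_j2^{-j}f(p_j)^2$ defines an equivalent strictly convex lattice norm.

(2) Let $\norm{\cdot}$ be any equivalent norm, let $\norm{f_*}=1$ and let $\delta>0$. Apply Proposition~\ref{prop:flat} with $U=\Delta$ and $a=(2\delta,\delta)$, and put $h_n=\delta\chi_{W_n^2}$. Then
\[
w_n+h_n=2\delta\chi_{W_n^1\cup W_n^2},\qquad w_n-h_n=2\delta\chi_{W_n^1}.
\]
Both functions belong to $\cG_a(U_{b|n})$, because $\cA_1$ contains all countable sets. By \eqref{eq:flat} we have $\norm{f\pm h_n}\leq\norm{f}+2^{-n}$. On the other hand, $h_n$ takes the value $\delta$ at the point $(z_b,2)$ for every $n$, so $(h_n)$ is not weakly null. It follows that $f\neq0$ and that $f/\norm{f}$ is not a preserved extreme point. Since $\norm{f-f_*}_\infty\leq2\delta$ and $\delta$ is arbitrary, such points are dense in the sphere.
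\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:L2}]
By Proposition~\ref{prop:space}(1), the map $\pi\colon L_2\to\Delta$ is continuous and locally injective, and its fibres have at most two points. So (1) follows from Proposition~\ref{prop:locinjective}.

Let $\norm{\cdot}$ be any equivalent norm. We will apply Proposition~\ref{prop:flat} with $a=(\delta,-\delta)$, where $\delta>0$. With the notation of that result, the set $N=\pi(W_0^1\cup W_0^2)$ is compact and countable, so $U_{b|n}\setminus N$ is open and non-empty for every $n$. We claim that
\begin{equation}\label{eq:L2}
\norm{f\pm h}\leq\norm{f}+2^{-n}\quad\text{if }h\in\cG_a(U_{b|n})\text{ vanishes on }\pi^{-1}(N).
\end{equation}
Indeed, write $h=\delta\chi_{B^1}-\delta\chi_{B^2}$. Then
\[
w_n+h=\delta\chi_{W_n^1\cup B^1}-\delta\chi_{W_n^2\cup B^2},\qquad
w_n-h=\delta\chi_{W_n^1\cup B^2}-\delta\chi_{W_n^2\cup B^1}.
\]
As $\pi(B^1\cup B^2)$ does not meet $N$, the map $\pi$ is injective on each of the four sets $W_n^i\cup B^j$. Hence $w_n\pm h\in\cG_a(U_{b|n})$, and \eqref{eq:flat} gives the claim.

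(2) Take $\delta=1$. For a non-empty clopen set $V\subseteq\Delta$ let $m(V)=\sup\{\norm{g}:g\in\cG_a(V)\}$. Each $\cG_a(V)$ contains the characteristic function of a point of $D$, so $m:=\inf_Vm(V)>0$. Choose $U$ with $(1-\eps)m(U)<m$, and apply Proposition~\ref{prop:flat} with this $U$ and $f_*=0$. Then $f=w_0\in\cG_a(U)$, so $0<\norm{f}\leq m(U)$. For each $n$ choose a non-empty clopen set $V_n\subseteq U_{b|n}\setminus N$ and $h_n\in\cG_a(V_n)$ with $\norm{h_n}>(1-\eps)m(U)$. By \eqref{eq:L2}, the vectors $x=f/\norm{f}$ and $y_n=h_n/\norm{f}$ are as required.

(3) Let $\norm{f_*}=1$ and $\delta>0$, and apply Proposition~\ref{prop:flat} with $U=\Delta$. Choose distinct points $d_k\in D$ with $\pi(d_k)\in U_{b|k}\setminus N$. Since $\pi$ is injective on $D$, \eqref{eq:L2} applies to $h=\delta\chi_{\{d_n,\dots,d_l\}}$ for every $l\geq n$. Passing to the weak$^*$ limit in $C_0(L_2)^{**}=\ell_\infty(L_2)$ as $l\to\infty$, we obtain
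\[
\norm{f\pm H_n}\leq\norm{f}+2^{-n},\quad\text{where }H_n=\delta\chi_{\{d_k:k\geq n\}}.
\]
Let $H$ be a weak$^*$ cluster point of $(H_n)$ in the fourth dual. Then $\norm{f\pm H}\leq\norm{f}$. If $\mathcal U$ is a free ultrafilter on $\N$, the functional $\psi(G)=\lim_{k,\mathcal U}G(d_k)$ on $\ell_\infty(L_2)$ satisfies $\psi(H_n)=\delta$ for all $n$. So $H(\psi)=\delta$ and $H\neq0$. Thus $f\neq0$, and $f/\norm{f}$ is not extreme in the ball of the fourth dual. Density follows from $\norm{f-f_*}_\infty\leq\delta$.
\end{proof}

Let $K_i$ be the one-point compactification of $L_i$. Then $C(K_i)$ is isomorphic to $C_0(L_i)\oplus_2\R$. Strict convexity, wMLUR and MLUR pass to subspaces and to finite $\ell_2$-sums, so we arrive at the following consequence.

\begin{corollary}\label{cor:CK}
Among the spaces $C(K)$ with $K$ separable, scattered and compact, neither of the implications
\[
\text{MLUR renormable}\ \Rightarrow\ \text{wMLUR renormable}\ \Rightarrow\ \text{strictly convexifiable}
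\]
can be reversed.
\end{corollary}

\section{Extreme points in all duals of even order}\label{section:duals}

In view of Theorem~\ref{theo:L2}(3), one could hope to obtain an MLUR renorming when the unit vectors stay extreme in sufficiently high duals. Our last result rules this out.

\begin{theorem}\label{theo:duals}
There is an Asplund space $X$ such that:
\begin{enumerate}
\item For a suitable equivalent norm, every point of $S_X$ is an extreme point of $B_{X^{(2m)}}$ for every $m\geq0$.
\item $X$ has no equivalent MLUR norm.
\end{enumerate}
\end{theorem}

The space is built on a signed version of the tree of injections with co-infinite range, which goes back to Kurepa and was used in renorming theory in \cite[Section 10]{haydon99} and \cite{smith11}. Its norm is modelled on that of the stopping time spaces (see \cite{bo85}).

\subsection{Definition of the space}

Let $T$ be the set of all functions $t\colon\alpha\to\Z\setminus\{0\}$, where $\alpha=\dom t$ is a countable ordinal, such that $\xi\mapsto|t(\xi)|$ is injective and its range $R(t)$ has infinite complement in $\N$. The empty function is allowed. We write $t|\xi$ for the restriction of $t$ to $\xi\leq\dom t$, and $t^\frown k$ for the extension of $t$ which takes the value $k$ at $\dom t$. Put
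\[
\Gamma=\{(t,n):t\in T,\ n\in\N\setminus R(t)\}
\]
and call $n$ the \textit{label} of $(t,n)$. We order $\Gamma$ by declaring $(s,n)<(t,m)$ when $t$ extends, or is equal to, one of $s^\frown n$ and $s^\frown(-n)$. For $t\in T$ let
\[
\gamma_t(\xi)=(t|\xi,|t(\xi)|)\quad(\xi<\dom t),\qquad C_t=\{\gamma_t(\xi):\xi<\dom t\}.
\]
The map $\gamma_t$ is strictly increasing, and $C_t$ is the set of predecessors of any point $(t,m)\in\Gamma$. So $\Gamma$ is a tree and each $C_t$ is a downward closed chain. The set $\Gamma_n$ of points with label $n$ is an antichain, that is, its elements are pairwise incomparable.

For $f\colon\Gamma\to\R$ define
\[
\norm{f}=\sup\Big\{\Big(\sum_{\gamma\in A}f(\gamma)^2\Big)^{1/2}:A\subseteq\Gamma\text{ is an antichain}\Big\}.
\]
The functions with $\norm{f}<\infty$ form a Banach space. On it, the projections $P_Bf=f\chi_B$, $B\subseteq\Gamma$, have norm at most $1$. We have $\norm{f}_\infty\leq\norm{f}$, with equality if $f$ is supported on a chain. Moreover,
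\begin{equation}\label{eq:upper}
\norm{f_1+\dots+f_k}^2\leq\norm{f_1}^2+\dots+\norm{f_k}^2
\end{equation}
whenever $f_1,\dots,f_k$ have disjoint supports.

For $t\in T$ let $x_t$ be the function which vanishes outside $C_t$ and satisfies $x_t(\gamma_t(\xi))=\sign t(\xi)$. Then $\norm{x_t}\leq1$. Our space is
\[
X=\overline{\spann}\{x_t:t\in T\}.
\]
It contains the unit vectors $e_\gamma=\chi_{\{\gamma\}}$, because
\begin{equation}\label{eq:split}
x_{t^\frown(\pm n)}=x_t\pm e_{(t,n)}\qquad\text{for }(t,n)\in\Gamma.
\end{equation}
For $\gamma\in\Gamma$ we write $[\gamma]=\{\gamma'\in\Gamma:\gamma'\geq\gamma\}$.

\begin{lemma}\label{lemma:sum}
Let $C\subseteq\Gamma$ be downward closed. Then $X$ is invariant under $P_C$ and under every $P_{[\gamma]}$. Regard these projections as operators on $X$, and let $A$ be the set of minimal elements of $\Gamma\setminus C$. Then, for all $m\geq0$ and $H\in X^{(2m)}$,
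\begin{equation}\label{eq:sum}
\big\Vert H-P_C^{(2m)}H\big\Vert^2=\sum_{\gamma\in A}\big\Vert P_{[\gamma]}^{(2m)}H\big\Vert^2.
\end{equation}
\end{lemma}

\begin{proof}
The set $C\cap C_t$ is an initial segment of $C_t$, so $P_Cx_t=x_{t|\xi}$ for some $\xi\leq\dom t$. Also, $P_{[\gamma]}x_t=x_t-x_{t|\xi}$ if $\gamma=\gamma_t(\xi)$, and $P_{[\gamma]}x_t=0$ if $\gamma\notin C_t$. This proves the invariance.

The sets $[\gamma]$, $\gamma\in A$, form a partition of $\Gamma\setminus C$, and points in different members of this partition are incomparable. Hence a subset of $\Gamma\setminus C$ is an antichain exactly when its trace on each member is one. This gives \eqref{eq:sum} for $m=0$. In other words, $(I-P_C)X$ is the $\ell_2$-sum of its subspaces $P_{[\gamma]}X$, $\gamma\in A$. The bidual of an $\ell_2$-sum is the $\ell_2$-sum of the biduals, and its coordinate projections are the second adjoints of the original ones. Since $P_{[\gamma]}(I-P_C)=P_{[\gamma]}$ for $\gamma\in A$, we obtain \eqref{eq:sum} for all $m$ by induction.
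\end{proof}

\begin{proposition}\label{prop:asplund}
$X$ is an Asplund space.
\end{proposition}

\begin{proof}
Fix $u\in T$ and put $\alpha=\dom u$. The space $P_{C_u}X$ is the closed span of the vectors $x_s$ with $C_s\subseteq C_u$. Such an $s$ is a restriction of $u$, except possibly for the sign of its last value, if there is a last value. In the exceptional case $x_s=2x_{u|\xi}-x_{u|(\xi+1)}$ for some $\xi<\alpha$. Hence $P_{C_u}X=\overline{\spann}\{x_{u|\xi}:\xi\leq\alpha\}$. For finitely supported scalars $(c_\xi)$,
\[
\Big\Vert\sum_\xi c_\xi x_{u|\xi}\Big\Vert=\sup_{\eta<\alpha}\Big|\sum_{\xi>\eta}c_\xi\Big|=\Big\Vert\sum_\xi c_\xi\chi_{(0,\xi]}\Big\Vert_{C[0,\alpha]},
\]
because the successor ordinals are dense in $(0,\alpha]$. Thus $P_{C_u}X$ embeds into $C[0,\alpha]$ and, $\alpha$ being countable, it has separable dual.

Any separable subspace of $X$ is contained in one of the form $Y=\overline{\bigcup_kP_{B_k}X}$, where $B_k=C_{t_1}\cup\dots\cup C_{t_k}$ for some sequence $(t_k)$ in $T$. The space $P_{B_k}X$ embeds isomorphically into $\prod_{i\leq k}P_{C_{t_i}}X$, so its dual is separable. To see that $Y^*$ is separable, it is therefore enough to check that $\inf_k\norm{\psi-\psi\circ P_{B_k}}=0$ for each $\psi\in Y^*$.

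Suppose that this infimum is greater than some $c>0$. Then for every $k$ there are $l>k$ and $g\in B_Y$, supported on $B_l\setminus B_k$, with $\psi(g)>c$. We thus find disjointly supported $g_1,g_2,\ldots\in B_Y$ with $\psi(g_i)>c$. By \eqref{eq:upper} we get $nc\leq\norm{\psi}\sqrt n$ for every $n$, which is impossible.
\end{proof}

\subsection{Renormings of the space}

For $\gamma\in\Gamma$ and a finite set $E\subseteq\N$, let $V(\gamma,E)$ be the set of those $\gamma'\geq\gamma$ such that no $\gamma''$ with $\gamma<\gamma''\leq\gamma'$ has its label in $E$. Let $(E_j)_{j\in\N}$ list the finite subsets of $\N$, and define for $f\in X$
\[
\tn{f}^2=\norm{f}^2+\sum_{n=1}^\infty2^{-n}\sum_{\gamma\in\Gamma_n}\Big(\Vert P_{[\gamma]}f\Vert^2+\sum_{j=1}^\infty2^{-j}\Vert P_{V(\gamma,E_j)}f\Vert_\infty^2\Big).
\]
Since $\Gamma_n$ is an antichain, we have $\sum_{\gamma\in\Gamma_n}\Vert P_{[\gamma]}f\Vert^2\leq\norm{f}^2$. Hence $\tn{\cdot}$ is a norm with $\norm{f}\leq\tn{f}\leq\sqrt3\norm{f}$. The sets $V(\gamma,E)$ are useful because of the following lemma.

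\begin{lemma}\label{lemma:cover}
Let $g\in\spann\{x_t:t\in T\}$ and $u\in T$. There is a finite family $\mathcal V$ of sets of the form $V(\gamma,E)$ such that each $\gamma'\in C_u$ belongs to some $V\in\mathcal V$ with $|g(\gamma')|=\norm{P_Vg}_\infty$.
\end{lemma}

\begin{proof}
Write $g=\sum_{t\in F}c_tx_t$ with $F$ finite. We show that, for every ordinal $\lambda$ with $0<\lambda\leq\dom u$, there are $\beta<\lambda$ and a single set $V=V(\gamma_u(\beta),E)$ which works for all the points $\gamma_u(\xi)$ with $\beta\leq\xi<\lambda$. This suffices: starting from $\lambda=\dom u$ and replacing $\lambda$ by $\beta$ repeatedly, we reach $0$ in finitely many steps.

Suppose first that $\lambda=\beta+1$. Put $\gamma=\gamma_u(\beta)$ and
\[
E=\{|t(\lambda)|:t\in F,\ \dom t>\lambda\}.
\]
If $t\in F$ and $\gamma<\gamma'\in C_t$, then $\gamma=\gamma_t(\beta)<\gamma_t(\lambda)\leq\gamma'$, and so $\gamma'\notin V$. Therefore $g$ vanishes on $V\setminus\{\gamma\}$, while $\gamma\in V$.

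Suppose now that $\lambda$ is a limit ordinal. Let $v=u|\lambda$, and let $F'$ consist of those $t\in F$ which extend or equal $v$. As $F$ is finite, there is $\beta<\lambda$ such that $u|\beta$ is not a restriction of any $t\in F\setminus F'$. Put $\gamma=\gamma_u(\beta)$ and
\[
E=\{|t(\lambda)|:t\in F',\ t\neq v\}.
\]
The set $E$ is disjoint from $R(v)$, so $V$ contains $\gamma_u(\xi)$ whenever $\beta\leq\xi<\lambda$. If $t\in F\setminus F'$ then $\gamma\notin C_t$, so $x_t$ vanishes on $V$. If $t\in F'$ then $V$ contains no $\gamma_t(\xi)$ with $\xi\geq\lambda$, so $x_t=x_v$ on $V$. Hence $g$ agrees on $V$ with a multiple of $x_v$. The conclusion follows, since $|x_v|\leq1$, with equality on $C_v$.
\end{proof}

We have now all the ingredients for the proof of the theorem. Part (2) combines a fusion argument like the one in \cite[Lemma 10.1]{haydon99} with the reflection argument familiar from $\ell_\infty$ \cite{day55,partington80}.

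\begin{proof}[Proof of Theorem~\ref{theo:duals}]
The space $X$ is Asplund by Proposition~\ref{prop:asplund}.

(1) Let $\tn{f}=1$, and consider a sequence $(h_n)$ in $X$ with $\tn{f\pm h_n}\to1$. By Lemma~\ref{lemma:convexity}, each of the seminorms in the definition of $\tn{\cdot}$, evaluated at $f\pm h_n$, converges to its value at $f$. Since $2h_n=(f+h_n)-(f-h_n)$, it follows that
\begin{equation}\label{eq:cones}
\limsup_n\Vert P_{[\gamma]}h_n\Vert\leq\Vert P_{[\gamma]}f\Vert\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
We claim that also
\begin{equation}\label{eq:chains}
\lim_n\norm{P_{C_u}h_n}=0\qquad\text{for every }u\in T.
\end{equation}
Given $\eps>0$, choose $g\in\spann\{x_t:t\in T\}$ with $\norm{f-g}<\eps$, and let $\mathcal V$ be as in Lemma~\ref{lemma:cover}. For $n$ large enough, $\norm{P_V(f\pm h_n)}_\infty\leq\norm{P_Vf}_\infty+\eps$ for all $V\in\mathcal V$. For such $n$, any $\gamma'\in C_u$ and the corresponding $V\in\mathcal V$, we get
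\[
|f(\gamma')|+|h_n(\gamma')|\leq\norm{P_Vf}_\infty+\eps\leq|g(\gamma')|+2\eps\leq|f(\gamma')|+3\eps.
\]
Thus $\norm{P_{C_u}h_n}=\norm{P_{C_u}h_n}_\infty\leq3\eps$, which proves \eqref{eq:chains}.

Now let $m\geq1$ and let $H\in X^{(2m)}$ satisfy $\tn{f\pm H}\leq1$. Given $\eps>0$, choose $g=\sum_{t\in F}c_tx_t$, with $F$ finite, such that $\norm{f-g}<\eps$. Put $C=\bigcup_{t\in F}C_t$. Then
\[
\norm{f-P_Cf}=\Vert P_{\Gamma\setminus C}(f-g)\Vert<\eps.
\]
We apply Lemma~\ref{lemma:duals} to $P_C$ and to each $P_{[\gamma]}$, regarded as operators from $(X,\tn{\cdot})$ to $(X,\norm{\cdot})$. Since $\norm{P_Ch}\leq\sum_{t\in F}\norm{P_{C_t}h}$, \eqref{eq:chains} gives $P_C^{(2m)}H=0$. Likewise, \eqref{eq:cones} gives $\Vert P_{[\gamma]}^{(2m)}H\Vert\leq\Vert P_{[\gamma]}f\Vert$ for every $\gamma$. By Lemma~\ref{lemma:sum},
\[
\norm{H}^2=\sum_{\gamma\in A}\big\Vert P_{[\gamma]}^{(2m)}H\big\Vert^2\leq\sum_{\gamma\in A}\Vert P_{[\gamma]}f\Vert^2=\norm{f-P_Cf}^2<\eps^2.
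\]
Hence $H=0$. So $f$ is extreme in the unit ball of $(X,\tn{\cdot})^{(2m)}$, and a fortiori in that of $(X,\tn{\cdot})$.

(2) Let $\nu$ be an equivalent norm on $X$. We construct $s_0,s_1,\ldots\in T$ and distinct numbers $n_0,n_1,\ldots\in\N$ such that $R(s_k)$ contains none of $n_0,\dots,n_{k-1}$. Let $s_0$ be the empty function. Given $s_k$ and $n_0,\dots,n_{k-1}$, put
\[
T_k=\{t\in T:s_k\text{ is a restriction of }t,\ R(t)\cap\{n_0,\dots,n_{k-1}\}=\emptyset\}
\]
and $\theta_k=\sup\{\nu(x_t):t\in T_k\}$. Choose $s_{k+1}\in T_k$ with $\nu(x_{s_{k+1}})>\theta_k-2^{-k}$, and then choose $n_k\notin R(s_{k+1})\cup\{n_0,\dots,n_{k-1}\}$.

Let $u=\bigcup_ks_k$. None of the numbers $n_k$ is a value of $|u|$. Therefore $u\in T$, and $u\in T_k$ for every $k$. Fix $k$, and let $u'$ be obtained from $u$ by changing the sign of $u(\xi)$ for all $\xi\geq\dom s_{k+1}$. Then $u'\in T_k$. We would like to use that $x_{s_{k+1}}$ is the midpoint of $x_u$ and $x_{u'}$, but this holds only when $u$ extends $s_{k+1}$ by at most one step, since the chains $C_u$ and $C_{u'}$ separate after the first change of sign. We therefore refine the choice of $s_{k+1}$, replacing the reflection by a supporting functional as in Proposition~\ref{prop:flat}.

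Precisely, the recursive step is carried out as follows. Having defined $T_k$ and $\theta_k$, choose $t_k\in T_k$ and $\psi_k$ in the dual unit ball of $\nu$ with
\[
\psi_k(x_{t_k})>\theta_k-2^{-k}.
\]
The points $(t_k,l)$ with $l\notin R(t_k)\cup\{n_0,\dots,n_{k-1}\}$ form an infinite antichain, so the sets $[(t_k,l)]$ are pairwise disjoint. By \eqref{eq:upper} and Lemma~\ref{lemma:sum}, for one of these values of $l$ we have
\begin{equation}\label{eq:tail}
|\psi_k(P_{[(t_k,l)]}f)|\leq2^{-k}\norm{f}\qquad\text{for all }f\in X.
\end{equation}
Indeed, otherwise there would be, for every $r\in\N$, disjointly supported $g_1,\dots,g_r\in B_X$ with $\psi_k(g_i)>2^{-k}$, whence $r2^{-k}\leq\norm{\psi_k}\sqrt r$. We put $s_{k+1}={t_k}^\frown l\in T_k$, and choose $n_k\notin R(s_{k+1})\cup\{n_0,\dots,n_{k-1}\}$.

With these choices, let again $u=\bigcup_ks_k$. As before, $u\in T_k$ and $n_k\notin R(u)$ for every $k$. Since $u$ extends ${t_k}^\frown l$, we have $x_u-x_{t_k}=P_{[(t_k,l)]}x_u$, and \eqref{eq:tail} yields
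\[
\nu(x_u)\geq\psi_k(x_u)\geq\psi_k(x_{t_k})-2^{-k}>\theta_k-2^{1-k}.
\]
Finally, both functions $u^\frown(\pm n_k)$ belong to $T_k$. By \eqref{eq:split},
\[
\nu(x_u\pm e_{(u,n_k)})\leq\theta_k<\nu(x_u)+2^{1-k}.
\]
As $x_u\neq0$ and $\Vert e_{(u,n_k)}\Vert=1$ for all $k$, the norm $\nu$ is not MLUR.
\end{proof}

\section{Concluding remarks and open questions}\label{section:remarks}

We close with some comments on the compact spaces $K_1$ and $K_2$ behind Corollary~\ref{cor:CK}, followed by three questions.

\begin{remark}
The examples are minimal in two respects. First, by Proposition~\ref{prop:injective}, the map $\pi$, which is at most two-to-one, cannot be replaced by an injective one. Second, every point of $L_i$ has a countable neighbourhood, so the Cantor--Bendixson derivative $K_i^{(\omega_1)}$ contains at most the point at infinity. It cannot be empty, because Haydon and Rogers \cite{hr90} proved that $C(K)$ has an LUR renorming whenever $K^{(\omega_1)}=\emptyset$.
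\end{remark}

\begin{remark}
Adding G\^ateaux smooth renormability to the hypotheses does not change the answer to Question~\ref{q:haydon}. By \cite[Theorem 3.1]{ost12}, for a scattered compact space $K$, the space $C(K)$ has an equivalent norm with strictly convex dual norm if and only if there are countably many families of open subsets of $K$ with the following property: for any two distinct points, one of the families covers at least one of them and has no member containing both. For $K_2$ we may take the family $\{L_2\}$, the families $\{\pi^{-1}(U)\}$ with $U\subseteq\Delta$ clopen, and the family of all open subsets of $L_2$ on which $\pi$ is injective.
\end{remark}

We do not know whether the phenomenon in Theorem~\ref{theo:duals} occurs for spaces of continuous functions.

\begin{question}
Let $K$ be a scattered compact space, and assume that $C(K)$ has an equivalent norm whose unit vectors are extreme in every dual of even order. Does $C(K)$ have an equivalent MLUR norm?
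\end{question}

Theorems~\ref{theo:L1} and \ref{theo:L2} answer the next question affirmatively for $m=0$ and $m=1$.

\begin{question}
Given $m\geq2$, is there a Banach space $X$ which can be renormed so that all unit vectors are extreme in $B_{X^{(2m)}}$, but not so that all of them are extreme in $B_{X^{(2m+2)}}$?
\end{question}

Lastly, our three spaces contain copies of $c_0$, so they say nothing about the following.

\begin{question}
Does every strictly convex Banach space with the Radon--Nikod\'ym property have an equivalent MLUR norm?
\end{question}

\end{document}
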